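\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\baitfamily}{\mathcal{B}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\up}{\mathsf{Uprice}}

\title{A short proof that bait mechanisms are approximately optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist shows items, one page at a time, to a unit-demand buyer with i.i.d.\ values. The buyer keeps browsing as long as each page raises her utility by at least her search cost. Gravin and Tang proved that a \emph{bait mechanism}, computable in polynomial time, earns a constant fraction of the optimal revenue. We give a short, self-contained proof of their theorem. The main difficulty in the original proof is that expensive items can interfere with the baits. We observe that, once the values are fixed, each page causes interference for only one short interval of prices, so averaging over the price is enough. The proof also gives a stronger statement: for every value distribution, all expensive items on all pages can have the same price.
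\end{abstract}

\section{Introduction}
\label{sec:intro}
A seller with a large catalogue can sell only what the customer looks at. An online shopper, for instance, turns to the next page of results while the offers are improving and quits when they are not. Prices then have two jobs: they collect revenue, and they determine how much of the catalogue is seen.

\paragraph{Model for Impatient Buyer.}
Gravin and Tang~\cite{GT18} formalized this situation as follows. There are $m$ items, and a unit-demand buyer has i.i.d.\ values for them. The seller prices the items and arranges them on pages of size at most $k$. After each page the buyer checks whether her utility has risen by at least the search cost $\Delta$. If it has, she goes on. Otherwise she leaves with the best offer she has found.

The main theorem of~\cite{GT18} says that, up to a constant factor in revenue, the two jobs can be given to separate, simply priced groups of items. \emph{Baits} keep the buyer's utility rising, and \emph{expensive items} fill the remaining slots and bring in the money. The purpose of this paper is to prove that theorem more simply.

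\subsection{Example}
\label{sec:example}
The following example shows the main obstacle and our way around it. Let $k=2$ and $\Delta=1$. Each of three pages holds one bait and one expensive item. The baits cost $9,8,7$, and every expensive item costs $p$. Consider a buyer who values each bait at $10$ and the expensive items at $91.5$, $10$ and $100$. The baits alone give her utilities $1,2,3$, and would lead her to the item worth $100$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|l}
$p$ & page 1 & page 2 & page 3 & purchase\\
\hline
$91$ & $1$ & $2$ & $9$ & expensive item on page 3\\
$90$ & $1.5$ & $2$ & not seen & bait on page 2\\
$89$ & $2.5$ & $2$ & not seen & expensive item on page 1
\end{tabular}
\caption{The buyer's utility from each page, and her purchase, at three prices.}
\label{tab:example}
\end{table}

At $p=90$ the first expensive item \emph{interferes} with the second bait (Table~\ref{tab:example}). It is attractive enough to end the search, but not attractive enough to be bought. However, this happens only for $p\in(89.5,90.5)$, an interval of length $\Delta$. In general each page spoils at most one such interval. If there are $T$ pages and we try $2T$ prices spaced $\Delta$ apart, then every buyer is free of interference at half of these prices or more.

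\subsection{Related Work}
\label{sec:related}
The closest work is~\cite{GT18}, which contains the only earlier proof of the theorem that we know. It bounds the optimal revenue through an auxiliary greedy buyer and a comparison of sequential posted prices with a uniform price~\cite{CHK07,DFK16}. It confines the utilities of the baits to disjoint intervals by a lemma on medians. It then treats interference twice: with one expensive price under a ``spreading'' assumption on the distribution, and in general by a four-case analysis that chooses a separate price for each page.

We keep the outline of~\cite{GT18}: remove the high prices, retain every other page, simplify the baits, and refill the empty slots. We also owe to that paper the restart argument in Lemma~\ref{lem:upper} (their Claim~2), the reduction to two prices in Lemma~\ref{lem:rung} (their Lemma~2), the comparison of bait utility with the revenue of one page (their Claim~5), and the use of dynamic programming. Everything we use is proved below.

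Our other tools are standard in other settings. Averaging over shifted prices is in the spirit of the shifting strategy of Hochbaum and Maass~\cite{HM85}. Conditioning on alternate variables is a familiar way to decouple constraints between neighbors. Our dynamic program is of the type used by Lawler and Moore~\cite{LM69} for jobs with deadlines, combined with knapsack-style rounding~\cite{IK75}.

Pricing under other models of browsing is studied in~\cite{TY19} for cascade browsing, in~\cite{CCDH26} for Pandora's boxes, and in~\cite{YD26} for menus that admit greedy search. We do not use these results.

\subsection{Our Results and Techniques}
\label{sec:results}
We work with the following family of mechanisms.

\begin{definition*}[Bait Mechanisms $\baitfamily_1$]
A mechanism belongs to $\baitfamily_1$ if its items can be split into two groups, possibly empty, as follows.
\begin{description}
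\item[Bait items.] The baits on any one page have at most two distinct prices.
\item[Expensive items.] All other items, on all pages, have one common price.
\end{description}
\end{definition*}

The family $\baitfamily$ of~\cite{GT18} has the same condition on the baits, but lets the expensive prices vary within a constant factor. Thus $\baitfamily_1\subseteq\baitfamily$. Theorem~\ref{thm:main} finds, in polynomial time, a $902$-approximate mechanism in $\baitfamily_1$. This implies both assertions of~\cite[Theorem~1]{GT18}, and shows that a common expensive price needs no spreading assumption. For comparison, the constants in the original proof multiply to $12\cdot50\cdot72=43200$. Neither constant is optimized.

\paragraph{Techniques.}
The proof has three steps, and each replaces a part of the original argument.
\begin{enumerate}
\item We split the prices at the fixed threshold $\opt/2$. One inequality then bounds $\opt$ in terms of the number of slots that the baits leave free (Lemma~\ref{lem:upper}). The greedy buyer and the result on sequential posted prices are not needed.
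\item We fix the values on every other page. Each remaining page then has to land in a fixed interval, determined by its two neighbors (Lemma~\ref{lem:ladder}). This replaces the median lemma and loses no probability.
\item We count the spoiled prices, as in Section~\ref{sec:example} (Lemma~\ref{lem:sell}). This replaces both the analysis of spreading distributions and all of Section~4 of~\cite{GT18}.
\end{enumerate}

\section{Preliminaries}
\label{sec:prelim}
The values $v_1,\dots,v_m$ are drawn independently from a distribution $F$ with finite support\footnote{Finite support matters only for the algorithm. For any $F$ with bounded support, allow arbitrary targets and widths in Definition~\ref{def:rung}, and take $x_i=p_i+a$ and $w=b-a$ in Lemma~\ref{lem:rung}. The rest of the existence proof is unchanged. The maxima over prices are attained because $q$ is upper semicontinuous.} $S\subset[0,\infty)$. Write $q(p)=\Pr_{v\sim F}[v\ge p]$. The search cost is $\Delta\ge0$, and we may assume $k\le m$.

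A mechanism is a sequence of pages. Each page offers at most $k$ items at nonnegative prices $p_i$, and no item appears twice. The utility $u(t)$ of page $t$ is the maximum of $v_i-p_i$ over its items, or $-\infty$ if it is empty. Put $u(0)=0$. The buyer \emph{passes} page $t$ if $u(s)\ge u(s-1)+\Delta$ for all $1\le s\le t$. She stops after seeing the first page that she does not pass. She then buys an item of largest utility among those seen, provided this utility is nonnegative. As in~\cite{GT18}, ties go to the highest price. We write $\rev(\mech)$ for her expected payment and $\opt=\sup_\mech\rev(\mech)$. We assume $\opt>0$, since otherwise there is nothing to prove.

\paragraph{Schedules.}
It is convenient to study the baits before any expensive item is added.

\begin{definition}[Schedule]
A \emph{schedule} is a list of $T\ge0$ pages with $i\le m$ items in total, called baits. Let $c_t$ be the utility of its page $t$, and let $c_0=0$. The schedule \emph{succeeds} if $c_t\ge c_{t-1}+\Delta$ for all $1\le t\le T$. Its \emph{room} is $\min(kT,m)-i$, the largest number of further items that can be added to its pages.
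\end{definition}

\paragraph{Uniform Pricing.}
For an integer $n\ge0$, let
\[
\up(n)=\max_{p\ge0}\ p\cdot\bigl(1-(1-q(p))^n\bigr).
\]
This is the best revenue from showing $n$ items at once at a common price. In particular, a one-page mechanism in $\baitfamily_1$ earns $\up(k)$.

\begin{claim}
\label{cl:uniform}
The function $\up$ is nondecreasing and subadditive. Moreover, whenever $np\,q(p)>0$,
\[
\frac1{\up(n)}\le\frac1p+\frac1{np\,q(p)}.
\]
\end{claim}
\begin{proof}
Monotonicity is clear, and subadditivity is the union bound. With $q=q(p)$ we have $(1-q)^n\le e^{-nq}\le 1/(1+nq)$. Hence $\up(n)\ge npq/(1+nq)$.
\end{proof}

\section{Bait Mechanisms}
\label{sec:bait}

\begin{theorem}
\label{thm:main}
There is a mechanism $\mech\in\baitfamily_1$ with $\opt\le902\cdot\rev(\mech)$. It can be computed deterministically in time polynomial in $m$ and the bit length of $F$ and $\Delta$.
\end{theorem}

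Let $N$ be the largest room of a schedule that succeeds with probability at least $4/5$. The schedule with no pages qualifies, so $N$ is well defined. We first bound $\opt$ in terms of $N$.

\begin{lemma}
\label{lem:upper}
$\opt\le22\cdot\up(N+k)$.
\end{lemma}
\begin{proof}
Call a price \emph{high} if it is at least $\theta=\opt/2$. Let $D$ be the supremum, over all mechanisms, of the expected revenue from sales at high prices. The other sales contribute at most $\theta$, so $\theta\le D\le\opt$. Let $P$ maximize $p\,q(p)$ over $p\ge\theta$, and put $\rho=(N+k)P\,q(P)$.

Fix a mechanism $\mech$. Let $T\ge1$ be the least index such that the first $T$ pages, with their high-priced items deleted, form a schedule that succeeds with probability less than $4/5$. It exists because some page is empty. Let $E$ be the set of high-priced items on the first $T$ pages. By the minimality of $T$, at most $N$ of them are on the first $T-1$ pages. So $|E|\le N+k$, and
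\[
\sum_{i\in E}p_i\,q(p_i)\le\rho,\qquad \sum_{i\in E}q(p_i)\le\frac\rho\theta .
\]
The first sum bounds the revenue from $E$. If the buyer passes page $T$, then either some item of $E$ has nonnegative utility or the first $T$ pages succeed without $E$. So she passes page $T$ with probability at most $4/5+\rho/\theta$.

Condition on any values on the first $T$ pages for which she passes page $T$. Form a new mechanism by dropping these pages and adding the constant $u(T)\ge0$ to all later prices. The buyer stops at the same place in both mechanisms. If she buys a later item in $\mech$, its utility is at least $u(T)$, so she pays at least as much in the new mechanism. Hence the conditional expected revenue of $\mech$ from high prices after page $T$ is at most $D$. Taking the supremum over $\mech$ gives
\[
D\le\rho+\Bigl(\frac45+\frac\rho\theta\Bigr)D .
\]
Dividing by $D\ge\theta$ yields $1/5\le2\rho/\theta$, that is, $\rho\ge\theta/10$. By Claim~\ref{cl:uniform}, $1/\up(N+k)\le1/P+1/\rho\le11/\theta$.
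\end{proof}

Next we replace arbitrary pages of baits by pages from a short list.

\begin{definition}[Rung]
\label{def:rung}
A \emph{rung} consists of between $1$ and $k$ items, a \emph{target} $x_i\in S$ for each of them, and a \emph{width} $w\ge0$ that is a difference of two points of $S$. The targets take at most two distinct values. The \emph{risk} of the rung is $\Pr[\max_i(v_i-x_i)\notin[0,w]]$.
\end{definition}

If $h$ is at most every target, the prices $x_i-h$ turn a rung into a page with at most two prices. The risk is the probability that the utility of this page misses $[h,h+w]$.

\begin{lemma}
\label{lem:rung}
Suppose the utility of a page lies in $[a,b]$ with probability $1-\eps>0$, where $b=\infty$ is allowed. Then there is a rung with no more items than the page, targets at least $a$, width at most $b-a$, and risk at most $2\eps$.
\end{lemma}
\begin{proof}
For an item of price $p_i$, let $x_i$ be the least point of $S$ with $x_i\ge p_i+a$. Discard the item if there is no such point. Let $w$ be the largest difference of two points of $S$ that is at most $b-a$. Whenever the utility of the page is in $[a,b]$, we have $\max_i(v_i-x_i)\in[0,w]$. So, with $A_i=\Pr[v_i\le x_i+w]$ and $B_i=\Pr[v_i<x_i]$,
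\begin{equation}
\label{eq:risk}
\Pr\bigl[\max_i(v_i-x_i)\in[0,w]\bigr]=\prod_iA_i-\prod_iB_i
\end{equation}
is at least $1-\eps$. In particular every $A_i\ge1-\eps$. If some $B_i=0$, that item alone is the required rung.

Otherwise let $n$ be the number of remaining items, and maximize $\sum_iy_i\ln A_i$ over the polytope
\[
y\ge0,\qquad\sum_iy_i=n,\qquad\sum_iy_i\ln B_i=\sum_i\ln B_i .
\]
There are two equality constraints, so an optimal vertex $y$ has at most two nonzero coordinates. The all-ones vector is feasible, so $\prod_iA_i^{y_i}-\prod_iB_i^{y_i}\ge1-\eps$. If $y$ is not integral, round up a nonzero coordinate with the smaller $B_i$ and round the other one down. The sum stays $n$, and the second product does not increase. The first product is multiplied by at least $\min_iA_i\ge1-\eps$, so it falls by at most $\eps$. Taking $y_i$ items with target $x_i$ gives a rung of risk at most $2\eps$.
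\end{proof}

We now stack rungs so that their utility intervals are $\Delta$ apart.

\begin{definition}[Ladder]
Given a list of rungs with widths $w_1,\dots,w_T$, define the \emph{heights} $h_1=\Delta$ and $h_{t+1}=h_t+w_t+\Delta$. The list is a \emph{ladder} if it has at most $m$ items, every target of rung $t$ is at least $h_t$, and the risks, each rounded up to a multiple of $1/(20m)$, sum to at most $1/2$.
\end{definition}

The rounding is there only for the algorithm. We view a ladder as a schedule by giving rung $t$ the prices $x_i-h_t$. By the union bound, with probability at least $1/2$ we have $c_t\in[h_t,h_t+w_t]$ for all $t$. So every ladder succeeds with probability at least $1/2$.

\begin{lemma}
\label{lem:ladder}
Some ladder has room at least $N/2$.
\end{lemma}
\begin{proof}
Take a schedule with $T$ pages and room $N$ that succeeds with probability at least $4/5$. If we add $N$ items to it, then either the odd pages or the even pages receive at least half of them. Keep the pages of that parity. On their own they have room at least $N/2$.

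By averaging, we can fix the values on the other pages so that the original schedule still succeeds with conditional probability at least $4/5$. Put $c_{T+1}=\infty$. For each kept page $t$, the numbers
\[
a_t=c_{t-1}+\Delta,\qquad b_t=c_{t+1}-\Delta
\]
are now constants, with $a_t\ge\Delta$ because success is possible. Success requires $c_t\in[a_t,b_t]$ for every kept $t$, and these events are independent. If their probabilities are $1-\eps_t$, then $\prod_t(1-\eps_t)\ge4/5$. Hence $\sum_t\eps_t\le\ln(5/4)<9/40$.

Replace each kept page by the rung from Lemma~\ref{lem:rung}. The number of items does not increase, so the room does not decrease. There are at most $m$ rungs, so the rounded risks sum to at most $9/20+1/20=1/2$. Finally, the rung from page $t$ has width at most $b_t-a_t$, and consecutive kept pages satisfy $a_{t+2}=b_t+2\Delta$. By induction the height of this rung is at most $a_t$, and thus at most each of its targets.
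\end{proof}

It remains to turn room into revenue. Given a ladder with $T$ rungs and room $\ell$, let $P$ be an optimal price for $\up(\ell)$, and let $H=4\cdot\up(k)>0$. Consider the prices
\[
\pi_j=P-H-j\Delta,\qquad j=1,\dots,2T.
\]
For each $j$ with $\pi_j\ge0$, form a mechanism by adding $\ell$ expensive items to the ladder at price $\pi_j$, using the same slots for all $j$. These mechanisms, together with the single page that earns $\up(k)$, are the \emph{candidates} of the ladder. All of them belong to $\baitfamily_1$.

\begin{lemma}
\label{lem:sell}
If $R$ is the largest revenue of a candidate, then $\up(\ell)\le20R$.
\end{lemma}
\begin{proof}
Since $H\le4R$, we may assume $\up(\ell)>3H$. Then $P>3H$ and $T\ge1$.

The largest of $k$ values reaches $H$ with probability at most $\up(k)/H=1/4$. Prices are nonnegative, so $\Pr[c_T>H]\le1/4$. Thus the event $G$ that the ladder succeeds and $c_T\le H$ has probability at least $1/4$. On $G$ we have $T\Delta\le c_T\le H$, so every $\pi_j$ lies in $[P-3H,P-H]$. Let $W$ be the event that some expensive item has value at least $P$. It is independent of $G$, and $\Pr[W]=\up(\ell)/P$.

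Fix any values in $G\cap W$. Let $e_t$ be the largest value of an expensive item on page $t$, or $-\infty$ if there is none. Call a price $p$ \emph{spoiled} if
\[
c_t-\Delta<e_{t-1}-p<c_t\qquad\text{for some }2\le t\le T .
\]
Each $t$ spoils at most an open interval of length $\Delta$, which contains $\pi_j$ for at most one $j$. So $\pi_j$ is unspoiled for at least half of the indices $j$. Consider the buyer at such a price $p=\pi_j$.
\begin{itemize}
\item Suppose she passes page $T$. Then she has seen an expensive item of utility at least $P-p\ge H\ge c_T$.
\item Suppose she stops at page $t\le T$. Then $u(t-1)>u(t)-\Delta\ge c_t-\Delta\ge c_{t-1}$. Hence $t\ge2$ and $u(t-1)=e_{t-1}-p$. As $p$ is unspoiled, $e_{t-1}-p\ge c_t$.
\end{itemize}
Since $0\le c_1\le\dots\le c_T$, in both cases she has seen an expensive item whose utility is nonnegative and at least that of every bait she has seen. So she pays at least $p\ge P-3H$. Averaging over $j$ and over the values,
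\[
R\ \ge\ \frac12\cdot\frac14\cdot\Pr[W]\cdot(P-3H)\ \ge\ \frac{\up(\ell)-3H}{8}.
\]
Therefore $\up(\ell)\le8R+3H\le20R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a ladder of maximum room $\ell$, and let $\mech$ be its best candidate. By Lemma~\ref{lem:ladder}, $N\le2\ell$. Lemma~\ref{lem:upper}, Claim~\ref{cl:uniform} and Lemma~\ref{lem:sell} give
\[
\opt\le22\cdot\up(2\ell+k)\le22\bigl(2\cdot\up(\ell)+\up(k)\bigr)\le22\cdot41\cdot\rev(\mech)=902\cdot\rev(\mech).
\]

\medskip\noindent\textbf{Computations.}
Up to the names of the items there are $O(k^2|S|^4)$ rungs, and~\eqref{eq:risk} gives their risks. For all $T,i\le m$ and $r\le10m$, consider the ladders with $T$ rungs, $i$ items and total rounded risk $r/(20m)$. If there are any, store one with the least next height $h_{T+1}$. A rung can be appended exactly when its targets are at least $h_{T+1}$ and the limits on items and risk are respected, so a smaller next height is never worse. We can therefore fill the table in order of increasing $T$, starting from the empty ladder and trying every rung at every entry. The room $\min(kT,m)-i$ is determined by the entry, so the table contains a ladder of maximum room.

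The optimal prices for $\up(k)$ and $\up(\ell)$ are found by trying the points of $S$. It remains to compare the at most $2m+1$ candidates. Order the offers lexicographically by the pair (utility, price), which takes at most $m|S|$ values in a given candidate. The distribution function of the best offer on a page is the product of those of its items. Once the buyer has passed page $t$, her best offer so far has utility $u(t)$, so her later behavior depends on the past only through this offer. One forward pass over the pages, tracking its distribution, therefore computes the revenue exactly. All numbers involved have polynomial bit length.
\end{proof}

\section{Open problems}
\label{sec:open}
The constant $902$ reflects parameters chosen to keep the proof short. The true worst-case gap between $\opt$ and the best mechanism in $\baitfamily_1$ remains to be determined.

Our mechanisms use two bait prices per page, and Lemma~\ref{lem:rung} is the only source of the second one. Is there an equally short proof that uses one?

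Finally, Gravin and Tang ask about values that are independent but not identically distributed. The conditioning in Lemma~\ref{lem:ladder} needs only independence, and the count of spoiled prices holds for every fixed profile of values. But the benchmark $\up$ and Lemma~\ref{lem:rung} treat the items as interchangeable, so both would have to be replaced.

\end{document}
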